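\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\uni}{\operatorname{uni}}
\newcommand{\pol}{\operatorname{pol}}

\title{Every graph is an induced subgraph of an independence unique graph of linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is independence unique if it is determined up to isomorphism by its independence polynomial. Almost no graph has this property, and the known examples are very special. We show that every graph of order $n$ is an induced subgraph of a connected independence unique graph of order $O(n)$. Hence there are $2^{\Theta(n^2)}$ independence unique graphs of order $n$, and $2^{\Theta(n^2)}$ independence polynomials of graphs of order $n$. The latter settles a problem of Kov\'acs and Nagy~(2025) up to the constant in the exponent. We also show that independence uniqueness cannot be decided within the polynomial hierarchy unless that hierarchy collapses.
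\end{abstract}

\section{Definitions and Introduction}

All graphs are finite and simple. We write $i_k(G)$ for the number of independent sets of size $k$ in a graph $G$, and
$$I(G)=I(G,x)=\sum_k i_k(G)x^k$$
for its \emph{independence polynomial}. Graphs with equal independence polynomials are \emph{independence equivalent}. The graphs equivalent to $G$, taken up to isomorphism, form its \emph{independence equivalence class} $\mathcal I(G)$, and $G$ is \emph{independence unique} when this class has one member. We use the following standard identity throughout.

\begin{prop}\cite{hoedeli}\label{prop:delvert}
If $u$ is a vertex of $G$, then $I(G)=I(G-u)+xI(G-N[u])$.
\end{prop}

The problem of determining the independence unique graphs goes back to Hoede and Li~\cite{hoedeli}, who stated it for clique polynomials (see also~\cite{levit}). It has been studied one family at a time. Brown and Hoshino~\cite{brownhoshino} proved that a circulant is independence unique only if it is a disjoint union of equal complete graphs. Beaton, Brown and Cameron~\cite{beaton} proved that paths of odd order are independence unique, and found the classes of even cycles. Ng found the classes of odd cycles~\cite{ngcycles} and of even paths~\cite{ngpaths}. For graphs in general, the main result is negative.

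\begin{prop}\cite{makowsky}\label{prop:almostnone}
The proportion of graphs of order $n$ that are independence unique tends to $0$.
\end{prop}

This leaves three basic questions. Does independence uniqueness restrict the structure of a graph? How many independence unique graphs are there? Can they be characterised?

Let $\uni(n)$ be the number of independence unique graphs of order $n$, up to isomorphism, and let $\pol(n)$ be the number of independence polynomials of graphs of order $n$. Clearly $\uni(n)\le\pol(n)$. We know of no earlier exponential lower bound for $\uni(n)$. (For graphs determined by their adjacency spectrum, such a bound is due to Koval and Kwan~\cite{koval}.) The best lower bound that we know for $\pol(n)$ comes from counting the values of $I(G,1)$.

\begin{prop}\cite{kovacs}
For infinitely many $n$, we have $\pol(n)\ge 2^{n-n^{o(1)}}$.
\end{prop}

Kov\'acs and Nagy~\cite[Problem~8.2]{kovacs} asked for the order of magnitude of $\pol(n)$. Our main theorem addresses their problem and the three questions above.

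\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every graph of order $n\ge1$ is an induced subgraph of a connected independence unique graph of order $31605n$. This graph remains independence unique when any number of isolated vertices is added.
\item There is a constant $c>0$ such that, for all sufficiently large $n$,
$$2^{cn^2}\le\uni(n)\le\pol(n)\le 2^{3n^2/8}.$$
\item For every $r\ge1$, some independence equivalence class consists of exactly $r$ graphs, all connected.
\item Deciding whether a graph is independence unique is $\mathsf{NP}$-hard. This problem does not belong to the polynomial hierarchy unless the hierarchy collapses.
\end{enumerate}
\end{theorem}

By (i), independence uniqueness forbids no induced subgraph. By (ii), the proportion in Proposition~\ref{prop:almostnone} is $2^{-\Theta(n^2)}$. By (iv), unless the polynomial hierarchy collapses, neither uniqueness nor non-uniqueness has certificates that can be checked in polynomial time. We have not tried to optimise the constants, and the two constants in (ii) are far apart.

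The proof is organised as follows. We build a graph $G$ from a large independent set by adding one vertex at a time, so that each vertex contributes terms of lower degree than the previous one. We then read $I(G)$ from the top, and show that an equivalent graph has to be built in the same way. The leading coefficient was used for paths and cycles in~\cite{beaton}, and the two leading coefficients in~\cite{ngcycles}. Here each vertex has a bounded number of coefficients allotted to it, and its whole neighbourhood is recovered from them.

Section~\ref{sec:leading} proves the inequality that makes this recovery possible. Section~\ref{sec:construction} constructs $G$, and Section~\ref{sec:structure} proves that it is independence unique. Part (ii) is deduced in Section~\ref{sec:count}, and parts (iii) and (iv) in Section~\ref{sec:classes}.

\section{The leading coefficients of an independence polynomial}\label{sec:leading}

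Logarithms are to base $2$. We write $O(x^j)$ for a polynomial, or a rational function, of degree at most $j$. We identify a set of vertices with the subgraph that it induces.

\begin{definition}
A \emph{frame of type $(d,\beta)$} is an induced subgraph with $d$ components, of which $\beta$ are single edges and the others are isolated vertices. Its independence polynomial is
$$\tau(d,\beta)=(1+x)^{d-\beta}(1+2x)^\beta
=2^\beta x^d+2^\beta\Bigl(d-\frac\beta2\Bigr)x^{d-1}+O(x^{d-2}).$$
\end{definition}

For a family $\mathcal F$ of sets, let $\partial\mathcal F$ be the family obtained by deleting one element from a member of $\mathcal F$ in all possible ways. The next lemma is related to the Kruskal--Katona type bounds of~\cite{ffk,frohmader}. Its proof follows the usual induction for the edge-isoperimetric inequality of the cube~\cite{harper}. We need the case of equality.

\begin{lemma}\label{lem:shadow}
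Let $\mathcal F$ be a family of $N\ge1$ maximal independent sets of a graph, each of size $p$. Then
$$|\partial\mathcal F|\ge N\bigl(p-\tfrac12\log N\bigr).$$
If equality holds, then $\mathcal F$ is the family of maximal independent sets of a frame of type $(p,\log N)$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Choose a vertex $u$ that lies in some but not all members of $\mathcal F$. Let $\mathcal F_1$ consist of the members containing $u$ and $\mathcal F_0$ of the others. Put $N_i=|\mathcal F_i|$ and $\mathcal C=\partial\mathcal F_0\cap\partial\mathcal F_1$.

Each member of $\mathcal C$ is $F-u$ for some $F\in\mathcal F_1$. Hence $|\mathcal C|\le N_1$, and no member of $\mathcal C$ contains a neighbour of $u$. By maximality, each member of $\mathcal F_0$ does contain a neighbour of $u$, so it contains at most one member of $\mathcal C$. Hence $|\mathcal C|\le N_0$. By induction,
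\begin{align*}
|\partial\mathcal F|&\ge pN-\tfrac12(N_0\log N_0+N_1\log N_1)-\min(N_0,N_1)\\
&\ge pN-\tfrac12N\log N.
\end{align*}
The last step uses $h(t)\ge2\min(t,1-t)$ for the binary entropy function $h$. It is strict unless $N_0=N_1$.

Suppose that equality holds. Then $N_0=N_1=|\mathcal C|$, and $\mathcal F_0$ comes from a frame $T$. Moreover, containment is a bijection between $\mathcal C$ and $\mathcal F_0$. In particular, each member of $\mathcal F_0$ contains exactly one neighbour of $u$. If this neighbour lay on an edge of $T$, then exchanging it for the other end would give two members of $\mathcal F_0$ containing the same member of $\mathcal C$. Hence $u$ has exactly one neighbour in $T$, which is isolated in $T$. So $T+u$ is a frame, and $\mathcal F$ is its family of maximal independent sets.
\end{proof}

\begin{prop}\label{prop:new}
Let $\mathcal D$ be a nonempty family of independent sets of a graph, closed under taking subsets. Call the other independent sets \emph{new}, and let $R$ be the sum of $x^{|F|}$ over the new sets $F$. Suppose that every minimal new set has at most $r$ elements.
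\begin{enumerate}[label=(\roman*)]
\item If $R=Nx^p+Mx^{p-1}+O(x^{p-2})$ with $N>0$, then
$$M\ge N\bigl(p-r-\tfrac12\log N\bigr).$$
\item If $R=x^r\tau(d,\beta)+O(x^{d+r-2})$, then there are a minimal new set $S$ of size $r$ and a frame $T$ of type $(d,\beta)$, disjoint from $N[S]$, such that $F\cup(S-s)\in\mathcal D$ for all $s\in S$ and all independent sets $F$ of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal F$ be the family of largest new sets. An independent superset of a new set is new, so the members of $\mathcal F$ are maximal independent sets. For $F\in\mathcal F$ put $S_F=\{s\in F:F-s\in\mathcal D\}$. Every new subset of $F$ contains $S_F$, so $|S_F|\le r$. Thus at most $rN$ members of $\partial\mathcal F$ lie in $\mathcal D$, and (i) follows from Lemma~\ref{lem:shadow}.

In (ii), equality holds in (i). Hence $\mathcal F$ comes from a frame $T^*$ of type $(d+r,\beta)$, every $S_F$ has size $r$, and the $rN$ sets $F-s$ with $s\in S_F$ are distinct. Since $|S_F|=r$, the set $S_F$ is the only minimal new subset of $F$.

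No $s\in S_F$ lies on an edge $ss'$ of $T^*$, as otherwise $F-s$ would also arise from $F-s+s'$. So $S_F$ consists of isolated vertices of $T^*$ and lies in every member of $\mathcal F$. It follows that $S=S_F$ does not depend on $F$, and we take $T=T^*-S$.
\end{proof}

If $\mathcal D$ consists of the independent sets of an induced subgraph, then Proposition~\ref{prop:new} applies with $r=1$. The following consequence will let us read many adjacencies from two coefficients.

\begin{prop}\label{prop:binary}
Let $\Gamma_0$ be an induced subgraph of $\Gamma$. Let $E$ be a finite set and $E'$ a finite multiset of non-negative integers. Suppose that
$$I(\Gamma)-I(\Gamma_0)=x^2\sum_{\gamma\in E}\tau(p,\gamma)-x^2\sum_{\gamma\in E'}\tau(p,\gamma)-\mu x^{p+1}+O(x^p),$$
where $\mu\ge0$. Then $E=E'$.
\end{prop}

\begin{proof}
Cancel common elements, so that $E$ and $E'$ become disjoint. Suppose that some element remains, and let $g$ be the largest. The coefficient
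$$N=\sum_{\gamma\in E}2^\gamma-\sum_{\gamma\in E'}2^\gamma$$
of $x^{p+2}$ is non-negative. As $E$ has no repeated elements, this gives $g\in E$ and $N<2^{g+1}$.

Let $M$ be the coefficient of $x^{p+1}$. Then $M\ge N(p-\frac{g-1}2)$, by Proposition~\ref{prop:new}(i) if $N>0$ and trivially if $N=0$. On the other hand, all elements of $E'$ are at most $g-1$, so
\begin{align*}
2M-N(2p-g+1)&\le\sum_{\gamma\in E}2^\gamma(g-1-\gamma)-\sum_{\gamma\in E'}2^\gamma(g-1-\gamma)\\
&\le-2^g+\sum_{\gamma=0}^{g-1}2^\gamma(g-1-\gamma)=-g-1.
\end{align*}
This is a contradiction.
\end{proof}

\section{Construction of the graph $G(H,\rho)$}\label{sec:construction}

Fix a graph $H$ with vertex set $\{1,\ldots,n\}$ and an integer $\rho\ge0$. The graph $G=G(H,\rho)$ consists of an independent set $A$ and a sequence $B$ of further vertices. The non-neighbours of a vertex of $B$, at the time it is added, consist essentially of a frame and some vertices called markers. Proposition~\ref{prop:new} will detect the frame. Different markers will have neighbours on different numbers of its edges, so that Proposition~\ref{prop:binary} can tell which markers are present.

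\subsection{The vertices}

The sequence $B$ consists of $n$ \emph{phases}. Each phase consists of six \emph{groups}, followed by $36$ vertices called \emph{hiders}. The $j$th group of a phase is a sequence
$$a,\ b,\ c,\ t_1,\ldots,t_q,\qquad\text{where }q=19-3j.$$
We keep these letters for the members of whichever group is under discussion. The vertex $c$ is a \emph{marker}, and $t_1,\ldots,t_q$ are its \emph{trimmers}. The first three markers of a phase are \emph{rows} and the other three are \emph{columns}. The first row of phase $i$ is denoted by $\ell_i$. All vertices of $B$ other than markers are \emph{chain vertices}. A phase thus has $6$ markers and $99$ chain vertices.

The set $A$ is the disjoint union of $\rho$ \emph{spare} vertices and a \emph{block} $W(u)$ of $300$ vertices for each $u\in B$. So $G$ has $105\cdot301n+\rho=31605n+\rho$ vertices. Inside the blocks we make the following choices.
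\begin{itemize}
\item The block of a row $r$ contains three disjoint \emph{cells} $X(r,c)$ of size $40$, one for each column $c$ of its phase. For a marker $s$, let $X(s)$ be the union of the three cells having $s$ as an index.
\item The part of the block of a marker that is not in a cell is partitioned into \emph{pieces} $U(t_1),\ldots,U(t_q)$, one for each of its trimmers, with $|U(t_i)|=2$ for $i\ge2$. Note that $U(t_1)$ is nonempty.
\item Each chain vertex $v$ has a \emph{partner} $w(v)$. It is chosen in $U(v)$ if $v$ is a trimmer, and in $W(v)$ otherwise.
\item In each group we choose a vertex $w'(a)\in W(a)-w(a)$ and a set $Y(b)$ of three vertices of $W(b)-w(b)$.
\end{itemize}

\subsection{The edges}

For $u\in B$, let $G_u$ be the subgraph on $A$ and the vertices of $B$ before $u$. We join $u$ to all vertices of $G_u$ outside the set $L(u)$, which consists of
\begin{enumerate}[label=(L\arabic*)]
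\item the spare vertices and the blocks of all vertices after $u$;
\item all earlier chain vertices and their partners, except that if $u$ is the marker of a group, then $w(a)$ and $w(b)$ are replaced by $w'(a)$ and $Y(b)$;
\item the cells of all earlier rows, except for $X(u)$ if $u$ is a column;
\item the pieces $U(t_{i+1}),\ldots,U(t_q)$, if $u$ is the trimmer $t_i$ of a group;
\item all earlier markers, with three exceptions: the odd-numbered hiders of each phase omit all rows, the even-numbered hiders omit all columns, and $\ell_j$ omits $\ell_i$ whenever $i<j$ and $ij\in E(H)$.
\end{enumerate}
The vertices $\ell_1,\ldots,\ell_n$ induce a copy of $H$, and there are no other edges between markers. The next lemma records adjacencies that can be read directly from (L1)--(L5).

\begin{lemma}\label{lem:adj}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The chain vertices form an independent set. For a chain vertex $v$, the first chain neighbour of any vertex of $W(v)$, or of $U(v)$ when this is defined, is $v$. A vertex of $X(r,c)$ is adjacent only to $r$ and $c$, and spare vertices are isolated.
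\item The only chain neighbour of $w(v)$ is $v$. Every other neighbour of $v$ in $A$ is adjacent to all chain vertices after $v$.
\item The marker $c$ of a group is adjacent to the partners of $a,b,t_1,\ldots,t_q$ and to no other partner. Its chain neighbours are the later hiders that omit it. Each of its neighbours in $A$ is adjacent to $a$ or $b$, or lies in $X(c)$ or in one of $U(t_1),\ldots,U(t_q)$.
\end{enumerate}
\end{lemma}

\subsection{The independence polynomial}

Fix $u\in B$, write $L=L(u)$, and let $m$ be the number of chain vertices before $u$. Let $T$ be obtained from $L$ by deleting the markers, and also deleting $b$ if $u$ is the marker of a group. Then $T$ is a frame, of type $(d,\beta)$ say. If $u$ is a chain vertex, then $\beta=m$ and the edges of $T$ are the pairs $vw(v)$. If $u$ is a marker, then $\beta=m-1$, and the edges at $a$ and $b$ are replaced by the single edge $aw'(a)$.

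For a marker $s$ before $u$, let $k(s)$ be the number of isolated vertices of $T$ adjacent to $s$, and let $e(s)$ be the number of edges of $T$ containing a neighbour of $s$. Call $s$ \emph{exceptional} if $u$ is a trimmer of $s$, or if $u$ is a column and $s$ is a row of the same phase. Exceptional markers belong to $L$.

\begin{lemma}\label{lem:values}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $s$ is not exceptional, then $k(s)=120$. If $s$ is exceptional, then $k(s)=80$ when $u$ is a column, and $k(s)=120+2(q-i)\le150$ when $u=t_i$.
\item The values $e(s)$, for the markers $s$ before $u$, differ pairwise by at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (L3) and (L4). By Lemma~\ref{lem:adj}(iii), $e(s)$ counts the chain vertices before $u$ that belong to the group of $s$ or are hiders omitting $s$. For the $j$th marker of a phase, the group contributes $21-3j$ once it is complete, and less before then. The hiders of a complete phase add $18$ for every marker that precedes them. So the values differ by at least $3$ unless $u$ is a hider. While the hiders are being added, all values grow equally, except that the rows may be one ahead of the columns.
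\end{proof}

Put $\varepsilon=0$ if $u$ is a chain vertex, and
$$\varepsilon=\frac{x}{(1+2x)(1+x)^2}=O(x^{-2})$$
if $u$ is a marker. In the second case $\{a,w'(a),b\}\cup Y(b)$ is a component of $L$, and Proposition~\ref{prop:delvert} gives $I(L)=(1+\varepsilon)I(L-b)$. In both cases, therefore,
\begin{equation}\label{eq:expand}
I(L)=(1+\varepsilon)\sum_S x^{|S|}I(T-N(S)),
\end{equation}
where $S$ runs over the independent sets of markers in $L$.

No marker is adjacent to both ends of an edge of $T$, so the term for $S=\{s\}$ is $x\tau(d-k(s),\beta-e(s))$. An isolated vertex of $T$ is adjacent to at most two markers of $L$. Two markers have at most $40$ such vertices in common, and two rows have none. By Lemma~\ref{lem:values}(i), any two markers of $L$ together have at least $160$ neighbours among the isolated vertices of $T$. So a set $S$ with $|S|\ge2$ has at least $\max(160,40|S|)$ such neighbours, and its term is $O(x^{d-156})$. In particular,
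\begin{equation}\label{eq:top}
I(L)=(1+\varepsilon)\tau(d,\beta)+O(x^{d-79}).
\end{equation}

On passing from $u$ to the next vertex of $B$, the frame loses a block of $300$ isolated vertices. The other changes increase its number of components by at most $148$. (The largest increase is $1-3+120+30$, from a marker to its first trimmer.) So $d$ falls by at least $152$. Applying Proposition~\ref{prop:delvert} to $u$ and all later vertices gives
\begin{equation}\label{eq:window}
I(G)-I(G_u)=xI(L)+O(x^{d-150}).
\end{equation}
Also $d\ge\rho+300$, since $T$ contains the spare vertices and either a whole block or nine cells.

\section{Structure of a graph which is independence equivalent to $G(H,\rho)$}\label{sec:structure}

We prove slightly more than uniqueness, for use in Section~\ref{sec:classes}.

\begin{prop}\label{prop:rigid}
Let $G=G(H,\rho)$. Every graph $G'$ with $I(G')=I(G)+O(x^\rho)$ has an induced subgraph isomorphic to $G$.
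\end{prop}

The proof occupies this section. Since $|A|>\rho$, the graph $G'$ has an independent set of size $|A|$. By induction, it suffices to assume that $G_u$ is an induced subgraph of $G'$ for some $u\in B$, and to find an induced copy of $G_u+u$ in $G'$.

We keep the notation $L,T,m,d,\beta,\varepsilon$. When $u$ belongs to a group, the letters $a,b,c,t_1$ refer to that group unless stated otherwise. By \eqref{eq:top} and \eqref{eq:window},
$$I(G')-I(G_u)=xI(L)+O(x^{d-150})=x\tau(d,\beta)+O(x^{d-1}).$$
Proposition~\ref{prop:new}(ii), with $r=1$, gives a vertex $u'$ of $G'$ outside $G_u$ such that $L'=G_u-N(u')$ contains a frame $T'$ of type $(d,\beta)$. Then
\begin{equation}\label{eq:remainder}
I(G')-I(G_u+u')=x\bigl(I(L)-I(L')\bigr)+O(x^{d-150}),
\end{equation}
and the left side has non-negative coefficients. We will show that an automorphism of $G_u$ takes $L$ to $L'$.

\subsection{The frame $T'$}

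We say that the two ends of an edge of $T'$ are \emph{matched}. A vertex is \emph{complete} to a component if it is adjacent to all vertices of that component.

\begin{lemma}\label{lem:frame}
One of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item The vertex $u$ is a chain vertex and $T'$ contains no marker. All $m$ chain vertices are matched, and all but possibly the last are matched to their partners.
\item The vertex $u$ is a marker and $T'$ contains no marker. The chain vertices before $a$ are matched to their partners, and $a$ is matched to a vertex of $W(a)-w(a)$. The vertex $b$ lies in $L'-T'$. Its neighbours in $T'$ are the vertex matched to $a$ and three isolated vertices, which lie in $W(b)$.
\item We have $u=t_1$, and $c$ is the only marker in $T'$. The chain vertices before $a$ are matched to their partners. The marker $c$ and exactly one of $a,b$ are matched, each to a vertex of $A$.
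\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the set of markers in $T'$, and let $Z$ be the set of chain vertices matched to vertices of $A$. Every edge of $T'$ meets $Q\cup Z$, so $\beta\le|Q|+|Z|$. By Lemma~\ref{lem:adj}(ii), each vertex of $Z$ except possibly the last is matched to its partner.

Call the first three chain vertices in the group of a marker its \emph{trio}. Different markers have disjoint trios, and a marker is adjacent to the partners of its trio. Hence only the last vertex of $Z$ can belong to the trio of a marker in $Q$.

Suppose that $u$ is a chain vertex other than a first trimmer. Then the trios of all markers in $Q$ lie in $G_u$, so $m\le|Q|+(m-3|Q|+1)$. Thus $Q=\varnothing$, and (A) holds.

Suppose that $u=t_1$. The same argument applies if $c\notin Q$. If $c\in Q$, then only the vertices $a,b$ of its trio lie in $G_u$, so $|Z|\le m-3|Q|+2$. This forces $Q=\{c\}$ and $|Z|=m-1$, with $c$ matched. As $c$ has no chain neighbour in $G_u$, (C) holds.

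Finally, suppose that $u$ is a marker. Then $a$ and $b$ come after all trios of markers in $Q$. So $Z$ contains at most two of the $3|Q|+2$ vertices formed by these trios together with $a$ and $b$. This gives $m-1\le m-2|Q|$. Hence $Q=\varnothing$, and exactly one chain vertex $v$ of $G_u$ lies outside $Z$. The last vertex of $Z$ is $a$ or $b$.

Let $\mathcal D$ consist of the independent sets of $G_u$ and those of $T'+u'$. The minimal new sets of $G'$ are single vertices and the pairs $\{u',s\}$ with $s\in L'-T'$. By \eqref{eq:top}, the new sets are counted by
$$x\varepsilon\tau(d,\beta)+O(x^{d-78})=x^2\tau(d-3,\beta-1)+O(x^{d-78}).$$
Proposition~\ref{prop:new}(ii), with $r=2$, gives $s\in L'-T'$ such that $T'-N(s)$ contains a frame of type $(d-3,\beta-1)$. Now $T'-N(s)$ is itself a frame, and $x^2I(T'-N(s))$ counts some of the new sets. So $T'-N(s)$ has exactly this type. That is, $s$ is complete to exactly three components of $T'$, and has a neighbour on exactly one edge.

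At most one component of $T'$ is disjoint from $A$, so $s\notin A$. Every marker in $G_u$ has at least two members of its trio matched to their partners, so $s$ is not a marker. Hence $s=v$. The three components are then isolated vertices in $A$. At least two of them differ from $w(v)$, and these are adjacent to all later chain vertices. So $v=b$. The edge containing a neighbour of $b$ does not join a chain vertex to its partner, so it is the edge at $a$. Lemma~\ref{lem:adj}(i) now gives (B).
\end{proof}

\subsection{The markers of $L'$}

Let $K=L'-T'$ in cases (A) and (C), and $K=L'-T'-b$ in case (B). For a marker $s\in K$, define $k'(s)$ and $e'(s)$ in the same way as $k(s)$ and $e(s)$, with $T'$ in place of $T$.

\begin{lemma}\label{lem:K}
All vertices of $K$ are markers, and each $s\in K$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The isolated vertices of $T'$ adjacent to $s$ lie in $X(s)$, or in pieces $U(t)$ for trimmers $t$ of $s$ that are not in $G_u$.
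\item The vertex $s$ is complete to no edge of $T'$, and $k'(s)\ge80$.
\item $|e'(s)-e(s)|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $I(L'-K)=(1+\varepsilon)\tau(d,\beta)$. By \eqref{eq:top} and \eqref{eq:remainder}, no independent set of $L'$ with more than $d-79$ vertices meets $K$. A vertex of $K$ that is complete to exactly $k$ components of $T'$ lies in an independent set of $L'$ of size $d-k+1$. So each vertex of $K$ is complete to at least $80$ components.

A vertex of $A$ is complete to at most one component. A chain vertex can belong to $K$ only in case (C), as the unmatched one of $a,b$, and it is complete to no edge. If it is $a$, then its isolated neighbours in $T'$ are not adjacent to $b$, so they lie in $\{w(a)\}$. If it is $b$, then they are not adjacent to $c$, so they lie in $Y(b)\cup\{w'(a)\}$. Both sets are too small. Hence $K$ consists of markers.

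Let $s\in K$. All chain vertices of its group that lie in $G_u$ belong to $T'$, and none of them is adjacent to $s$. By Lemma~\ref{lem:adj}(iii), a neighbour of $s$ in $A\cap T'$ is either matched to one of these or lies in a set listed in (i). The vertices of the listed sets have no common neighbour with $s$ in $G_u$. Every edge of $T'$ has an end in $A$, and an isolated vertex of $T'$ outside $A$ can only be $a$ or $b$, which have no marker neighbours. This proves (i) and (ii).

In cases (A) and (B), the frames $T$ and $T'$ have the same edges with at most one replacement, which gives (iii). In case (C), two edges are replaced. Apart from the edge at $c$, all the edges involved lie in $\{a,b\}\cup W(a)\cup W(b)$, by Lemma~\ref{lem:adj}(i). This set contains no neighbour of $s$, so (iii) holds again.
\end{proof}

\begin{lemma}\label{lem:markers}
The set $K$ is the set of markers in $L$. Moreover, $k'(s)=k(s)$ and $e'(s)=e(s)$ for all $s\in K$. In particular, case (C) does not occur.
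\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:frame} and~\ref{lem:K}, the expansion \eqref{eq:expand} also holds for $L'$ and $T'$, with $S$ running over the independent subsets of $K$. The term for $S=\{s\}$ is $x\tau(d-k'(s),\beta-e'(s))$.

Let $E_k$ be the set of values $\beta-e(s)$ for the markers $s\in L$ with $k(s)=k$. These values are distinct, by Lemma~\ref{lem:values}(ii). Let $E'_k$ be the multiset of values $\beta-e'(s)$ for $s\in K$ with $k'(s)=k$. By Lemmas~\ref{lem:values}(ii) and~\ref{lem:K}(iii), the equation $e'(s')=e(s)$ implies $s'=s$. So if $E_k=E'_k$, then the two lists come from the same markers.

Suppose that $E_k\ne E'_k$ for some $k\le150$, and take $k$ least. Then the terms of single markers with values below $k$ cancel in $I(L)-I(L')$.

Consider $S\subseteq K$ with $|S|\ge2$. By Lemma~\ref{lem:K}(i), an isolated vertex of $T'$ is adjacent to at most two markers of $K$. Two such markers have at most $40$ of these vertices in common, and two rows have none. Take two members of $S$. If one has $k'(s)\ge k$, then together they have at least $k+80-40$ neighbours among the isolated vertices. Otherwise both have $k'(s)=k(s)$, and they have at least $160\ge k+10$ such neighbours by Lemma~\ref{lem:values}(i). So $S$ has at least $\max(k+10,40|S|)$ such neighbours, and its term is $O(x^{d-k-1})$. We have already seen that this bound holds for the terms of $L$ with $|S|\ge2$.

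If $E_k$ is empty, then the coefficient of $x^{d-k+2}$ in \eqref{eq:remainder} is negative, which is impossible. So $k$ is even and $E_{k+1}$ is empty, by Lemma~\ref{lem:values}(i). Since $\varepsilon=O(x^{-2})$, the right side of \eqref{eq:remainder} is
$$x^2\sum_{\gamma\in E_k}\tau(d-k,\gamma)-x^2\sum_{\gamma\in E'_k}\tau(d-k,\gamma)-\mu x^{d-k+1}+O(x^{d-k}),$$
where $\mu\ge0$ comes from $E'_{k+1}$. Proposition~\ref{prop:binary} gives $E_k=E'_k$, a contradiction.

Thus the markers of $L$ are exactly the $s\in K$ with $k'(s)\le150$, and their values agree. By Lemma~\ref{lem:K}(i), any $s\in K$ with $k'(s)>120$ is exceptional and so lies in $L$. Hence $K$ has no other members. In case (C), the marker $c$ would lie in $L$ but not in $K$.
\end{proof}

\subsection{The remaining vertices of $L'$}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We now know that $L'\cap B=L\cap B$, and that the vertices of $A$ in $L$ and $L'$ are those in $T$ and $T'$ respectively. Call two vertices of $A$ \emph{twins} if they have the same neighbours in $G_u$. Any permutation of twins is an automorphism of $G_u$. It therefore suffices to show that $T$ and $T'$ contain equally many vertices of each class of twins.

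First consider vertices having a chain neighbour in $G_u$. In case (B) the claim follows from Lemma~\ref{lem:frame}, since each of $W(a)-w(a)$ and $W(b)$ consists of twins. In case (A), only the vertex matched to the last chain vertex $v$ is in question. It lies in $W(v)$, or in $W(v)\cup U(v)$ if $v$ is a trimmer. These candidates are all twins unless $v$ is the second vertex or a trimmer of some group. In that event they form two classes, according to whether they are adjacent to the marker $s$ of that group. The vertex $u$ is then a trimmer, the first vertex of a group, or the first hider of a phase (in which case $s$ is a column). So $s\in L$, and the equality $e'(s)=e(s)$ shows that $T$ and $T'$ use the same class.

Next consider vertices having a marker neighbour but no chain neighbour in $G_u$. They lie in cells or pieces, and are isolated in $T$ or $T'$ whenever they occur there. If $s\in L$ is a marker that is not exceptional, then $k'(s)=k(s)=120$. By Lemma~\ref{lem:K}(i), the whole of $X(s)$ then lies in both frames. These sets cover every cell whose row and column both precede $u$. Indeed, the columns cover them unless $u$ is an even-numbered hider or a trimmer of a column, and then the rows do.

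Each vertex not yet covered has exactly one neighbour $s$ in $G_u$, and $s$ is exceptional. For a given $s$, these vertices are twins. The equality $k'(s)=k(s)$ shows that the two frames contain equally many of them.

The remaining vertices are isolated in $G_u$ and form one class. The claim holds for this class because $T$ and $T'$ have the same order. Hence $G_u+u'\cong G_u+u$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A graph equivalent to $G(H,\rho)$ has the same order, so it is isomorphic to $G(H,\rho)$ by Proposition~\ref{prop:rigid}. Now $G(H,\rho)$ is obtained from $G(H,0)$ by adding $\rho$ isolated vertices. Each $u\in B$ is adjacent to all of $W(u)$. It is also adjacent to all of $W(a)-\{w(a),w'(a)\}$, where $a$ is the first vertex of $B$. So $G(H,0)$ is connected.
\end{proof}

\section{The number of independence unique graphs}\label{sec:count}

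\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $k=\lfloor n/31605\rfloor$. There are at least $2^{\binom k2}/k!$ non-isomorphic graphs of order $k$. By part (i), each is an induced subgraph of an independence unique graph of order $n$. A graph of order $n$ has at most $2^n$ induced subgraphs, so
$$\uni(n)\ge 2^{\binom k2-n}/k!.$$
This gives the lower bound.

For the upper bound, we split according to the independence number. Up to isomorphism, the number of graphs of order $n$ with an independent set of size $\lceil n/2\rceil$ is at most
$$2^{\binom n2-\binom{\lceil n/2\rceil}2}\le2^{3n^2/8-n/4}.$$
The polynomials of the other graphs have degree less than $n/2$. Since $\binom nj\le2^{nh(j/n)}$ and $\int_0^{1/2}h(t)\,dt=1/(4\ln2)$, their number is at most
$$\prod_{j<n/2}\left(1+\binom nj\right)\le2^{n^2/(4\ln2)+O(n)}.$$
The result follows because $1/(4\ln2)<3/8$.
\end{proof}

\section{Recognition of independence unique graphs}\label{sec:classes}

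By adding one vertex to $G(H,\rho)$, we can reintroduce a controlled amount of ambiguity.

\begin{prop}\label{prop:classes}
Given graphs $H_1,\ldots,H_r$, each with at least one vertex, one can construct in polynomial time pairwise non-isomorphic connected graphs $G_1,\ldots,G_r$ such that
$$\mathcal I(G_1)=\{G_i:I(H_i)=I(H_1)\}.$$
\end{prop}

\begin{proof}
Take the disjoint union of $H_1,\ldots,H_r$ and two isolated vertices, and let $\alpha$ be its order. Attach a pendant vertex to each vertex to obtain $F_0$. Then $F_0$ has order $2\alpha$ and independence number $\alpha$, and each vertex lies in an independent set of size $\alpha$. Put
$$\sigma=3\alpha+r,\qquad D=(2\alpha+1)\sigma,\qquad M=D^2.$$
Form $F$ by replacing each vertex of $F_0$ by a clique of size $M$, called a \emph{part}, and each edge by all edges between the two parts. Add pairwise adjacent vertices $p_1,\ldots,p_r$, and join $p_i$ to all parts except those replacing the vertices of $H_i$. Call the result $H$. Order its vertices by listing $p_1,\ldots,p_r$ and then passing $M$ times through the parts in a fixed order, taking one vertex from each.

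Let $G=G(H,\alpha+1)$, and identify $H$ with its copy in $G$. Let $G_i$ be obtained from $G$ by adding a vertex whose non-neighbours form $F+p_i$. This graph is connected, and
\begin{equation}\label{eq:Gi}
I(G_i,x)=I(G,x)+xI(F,x)+x^2I(H_i,Mx).
\end{equation}

Let $G'\in\mathcal I(G_1)$. By Proposition~\ref{prop:rigid}, $G'$ consists of $G$ and one further vertex. The set $L'$ of non-neighbours of this vertex satisfies $I(L')=I(F+p_1)$. So $L'$ has order $|F|+1$ and independence number $\alpha$. The vertices of $G-H$ split into three independent sets, namely $A$, the chain vertices and the markers outside $H$. Hence $L'$ has at most $\sigma$ vertices outside $F$, and it omits at most $\sigma-1$ vertices of $F$.

By (L1)--(L5), each vertex $v$ of $G-H$ either has at most one neighbour in $H$, or has non-neighbours that are consecutive in the order of $H$. Indeed, the non-neighbours of an odd-numbered hider form a final segment. Those of a vertex in a block, other than a partner or a vertex of a cell, form an initial segment. All other vertices of $G-H$ have at most one neighbour in $H$.

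Suppose that such a vertex $v$ lies in $L'$. Some part contains no non-neighbour of $v$ that belongs to $L'$, as otherwise $L'$ has an independent set of size $\alpha+1$. This part contains at most $\sigma-1$ non-neighbours of $v$ in all. As $M>\sigma$, the non-neighbours of $v$ in $H$ must be consecutive, so each part contains at most $\sigma$ of them. Thus $v$ has at most $D$ non-neighbours in $L'$.

It follows that at most $\sigma D^{\alpha-1}$ independent sets of size $\alpha$ in $L'$ meet $G-H$. All the others lie in $F$, because each $H_i$ has at most $\alpha-2$ vertices. Every vertex of $F$ lies in at least $M^{\alpha-1}>\sigma D^{\alpha-1}$ independent sets of size $\alpha$ in $F$. Since $i_\alpha(L')=i_\alpha(F)$, no vertex of $F$ is omitted.

So $L'=F+v$ for some vertex $v$. Comparing coefficients of $x^2$ shows that $v$ has $M|H_1|>D$ non-neighbours in $F$. Hence $v=p_i$ and $G'\cong G_i$ for some $i$. Equation~\eqref{eq:Gi} now gives the stated class.

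It remains to show that $G_i\not\cong G_j$ for $i\ne j$. By \eqref{eq:Gi}, we may assume that $|H_i|=|H_j|$, so that $p_i$ and $p_j$ have equal degrees in $H$. In $G$, the row $\ell_{k+1}$ has $105\cdot300-99-360$ more neighbours in $A$ than $\ell_k$, and $18$ fewer chain neighbours. So $p_i$ and $p_j$ have different degrees in $G$. The sums of the squared degrees of $G_i$ and $G_j$ therefore differ.
\end{proof}

Taking $H_1=\cdots=H_r=K_1$ proves Theorem~\ref{thm:main}(iii). For part (iv), we use a parity twist of the kind introduced by Cai, F\"urer and Immerman~\cite{cfi}.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit, one can construct in polynomial time two graphs that are independence equivalent if and only if the circuit accepts exactly half of its inputs.
\end{lemma}

\begin{proof}
Let the gates, including the input gates, be $g_1,\ldots,g_k$. We may assume that $k\ge3$, that $g_k$ is the output, and that every gate has at most two inputs. A \emph{state} of $g_i$ assigns values to $g_i$ and the gates feeding it, consistently with the operation of $g_i$. Two states \emph{conflict} if they give different values to some gate.

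For $\eta\in\mathbb Z_2$, define a graph $J_\eta$ whose vertices are the pairs $(s,\lambda)$, where $s$ is a state and $\lambda\in\mathbb Z_2$ is a label. Distinct vertices $(s,\lambda)$ and $(s',\lambda')$ are adjacent if, in one of their two orders,
\begin{itemize}
\item $s$ and $s'$ conflict or are states of the same gate, or
\item they are states of $g_i$ and $g_{i+1}$ for some $i<k$, and $\lambda'\ne\lambda$, or
\item they are states of $g_k$ and $g_1$, and $\lambda'\ne\lambda+s(g_k)+\eta$.
\end{itemize}
Consider a conflict-free set of states of distinct gates. If some gate is unused, then the used gates form arcs of the cycle $g_1\cdots g_k$. Each arc can be labelled in two ways to give an independent set, whatever the value of $\eta$. If all gates are used, then the states describe the computation on one input. There are then two valid labellings if the output is $\eta$, and none otherwise. Hence $I(J_1)-I(J_0)$ is $2x^k$ times the difference between the numbers of accepted and rejected inputs.
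\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Deciding whether a circuit accepts exactly half of its inputs is complete for the exact counting class $\mathsf{C_=P}$ (see~\cite{wagner}). Lemma~\ref{lem:circuit} and Proposition~\ref{prop:classes}, with $r=2$, reduce this problem to deciding whether a graph is not independence unique. Since $\mathsf{coNP}\subseteq\mathsf{C_=P}$, deciding uniqueness is $\mathsf{NP}$-hard.

Toda's theorem~\cite{toda} states that $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$. Also $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathsf{C_=P}}$, since the answers to the counting queries can be guessed and then checked. So if independence uniqueness belongs to $\Sigma_j^{\mathsf P}$, then $\mathsf{PH}\subseteq\Sigma_{j+1}^{\mathsf P}$.
\end{proof}

All four parts of Theorem~\ref{thm:main} are now proved.

\end{document}
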